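# Sharp local power of quantum tests without 𝒟-invariance

Claude

*Autonomous unpublished manuscript*

## Abstract

Karmakar, Lahiry and Yamagata showed that scalar symmetric logarithmic derivative (SLD) tests attain the local maximin power bound in quantum locally asymptotically normal models with asymptotically $\mathcal D$-invariant central sequence. We determine the local maximin power without this invariance. It is the value of a one-parameter Gaussian testing problem, indexed by a probability measure on $[0,1]$ computed from the commutation operator. The SLD test is maximin if and only if that operator maps the efficient influence observable into the tangent space. Otherwise it is strictly suboptimal at every level and every separation. For finite-dimensional i.i.d. models, one sequence of tests has exact level at every sample size and attains the optimum at every regular boundary point. We also evaluate the gain at small significance levels. In one-parameter pure-state models, the one-sided power $\Phi(t-z_\alpha)$ improves to $\Phi(t-\frac2\pi z_\alpha)+o(1)$, and this is sharp.

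## 1 Introduction

In a regular classical model, the best local power for testing a smooth functional depends only on its efficient variance [14, Chapter 15]. In a quantum model the measurement must also be chosen. For estimating one functional, measuring a suitable combination of SLDs is efficient. This paper asks when the same measurement is efficient for testing, and what replaces it when it is not.

### 1.1 Efficiency of tests in quantum models

The closest work is that of Karmakar, Lahiry and Yamagata [9]. Their Theorems 4.1–4.3 concern models satisfying quantum local asymptotic normality (q-LAN), with an asymptotically $\mathcal D$-invariant central sequence. They bound the local maximin power by that of the classical normal test with the SLD variance. The two-sided bound is restricted to unbiased tests, and the attaining tests have asymptotic level only. The proofs combine the representation theorem of Fujiwara and Yamagata [4] with the quantum Hunt–Stein method of Kumagai and Hayashi [10].

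The invariance assumption excludes, for example, every one-parameter i.i.d. model whose state does not commute with its derivative. Sharp power guarantees outside this framework are listed as a further direction in [9, Section 7]. Subsequent work of Ning [11] gives finite-sample guarantees for a specified collective measurement with approximately normal output.

There are earlier signs that the SLD does not govern every testing problem. Homodyne detection is suboptimal for discriminating two coherent states [7]. A limit of tests in a pure-state model need not be representable in the classical experiment generated by the SLD [4, Example 2.1]. The Kubo–Mori information appears in large deviation problems [6]. These results do not determine the power for composite hypotheses with nuisance parameters.

### 1.2 Our contributions

1. We find the exact local maximin power in every $\mathcal D$-extendible q-LAN model (Theorem 4.1). This class contains all smooth finite-dimensional i.i.d. models of constant rank and nonsingular information. The two-sided result needs no unbiasedness assumption.
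2. We give a necessary and sufficient condition for the bound of [9] to hold (Theorem 3.2 and Corollary 6.1). For a given functional it is weaker than $\mathcal D$-invariance. When it fails, the bound is exceeded at every level and separation.
3. For i.i.d. models we attain the optimum with exact finite-sample level over the whole null hypothesis, without knowing the reference point (Theorem 5.1).
4. We compute the limiting efficiency relative to the SLD test as $\alpha\to0$ (Theorem 3.3). It is $\pi^2/4$ in the one-sided problem for a one-parameter pure-state model. In the two-sided problem it is given by an explicit integral, for every model.

### 1.3 Organization and notation

Section 2 collects the results we use. Section 3 treats Gaussian models, Section 4 q-LAN models, and Section 5 adaptive tests. Applications are in Section 6, and the remaining proofs are in the appendices.

A test is an effect $0\le T\le I$, whose expectation is the rejection probability. We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and $\delta_\lambda$ for a point mass. Throughout, $0<\alpha<1$. The one-sided problem $(+)$ and the two-sided problem $(\pm)$ are described by
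$$
\mathsf H_0^+=(-\infty,0],\quad \mathsf H_1^+(t)=[t,\infty),\qquad
\mathsf H_0^\pm=\{0\},\quad \mathsf H_1^\pm(t)=\{y:|y|\ge t\},
$$
where $t>0$. A statement without a superscript applies to both.

## 2 Preliminaries

### 2.1 Gaussian states

Let $E$ be a finite-dimensional Euclidean space and $\mathcal D$ a skew-symmetric contraction on $E$. Let $X(\xi)$, $\xi\in E$, be canonical observables, linear in $\xi$, with
$$[X(\xi),X(\eta)]=2i\langle\xi,\mathcal D\eta\rangle .$$
As in [9, Appendix C], embed $E$ in a symplectic space and let $W(\xi)=e^{iX(\xi)}$ act in the Schrödinger representation of that space. For a subspace $L$, write $\mathcal M(L)=\{W(\xi):\xi\in L\}''$. The Gaussian state with mean $\mu\in E$ is the normal state on $\mathcal M(E)$ given by
$$\phi_\mu(W(\xi))=\exp\{i\langle\mu,\xi\rangle-\|\xi\|^2/2\}.$$
A complex covariance matrix $V+iS$ corresponds to $\langle\xi,\eta\rangle=\xi^TV\eta$ and $\mathcal D=V^{-1}S$.

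**Lemma 2.1.** *For an effect $T$, a vector $\mu$ and a unit vector $e$, the function $\beta(y)=\phi_{\mu+ye}(T)$ is smooth, with $|\beta'|\le1$ and $|\beta''|\le2$.*

### 2.2 q-LAN and 𝒟-extendibility

We use the definitions of q-LAN and $\mathcal D$-extendibility from [4], reproduced in [9, Section 2.3]. Suppose that $\{\rho^{(n)}_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^d$ open, has both properties at $\theta_0$. Its central sequence is then $\Delta^{(n)}=F^TX^{(n)}$, where the extension $X^{(n)}$ has limiting covariance $V+iS$. This defines $(E,\mathcal D)$, an injective map $F:\mathbb R^d\to E$, and the information matrix $G=F^TVF\succ0$. For tests $T_n$, put
$$\beta_n(h)=\operatorname{Tr}\rho^{(n)}_{\theta_0+h/\sqrt n}T_n .$$
We need only two consequences of the definitions.

**(F1)** *Third lemma* [4, Corollary 3.7]. Under $\rho^{(n)}_{\theta_0+h/\sqrt n}$, the expectation of each finite ordered product $\prod_l\exp(i\xi_l^TX^{(n)})$ converges to $\phi_{Fh}(\prod_lW(\xi_l))$.

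**(F2)** *Representation* ([4, Theorem 2.4], in the subsequential form [9, Theorem 2.2]). Every subsequence of a sequence of tests has a further subsequence along which $\beta_n(h)\to\phi_{Fh}(T)$ for all $h$, for a single effect $T\in\mathcal M(E)$.

The asymptotically $\mathcal D$-invariant models of [9] are those with $F=I$.

Consider now the i.i.d. case on $\mathbb C^r$, and put $\rho=\rho_{\theta_0}$. Let $E$ be the space of Hermitian $H$ with $\operatorname{Tr}\rho H=0$, modulo those with $H\rho=0$. The data are
$$
\langle H,H'\rangle=\operatorname{Re}\operatorname{Tr}\rho HH',\qquad
\rho\,(\mathcal DH)+(\mathcal DH)\rho=i[\rho,H],\qquad Fh=\sum_jh_jL_j, \tag{2.1}
$$
where the SLDs satisfy $\partial_j\rho=\frac12(\rho L_j+L_j\rho)$.

Suppose that $G\succ0$ and that a square-root likelihood ratio $R_\theta$ is differentiable at $\theta_0$, with $\operatorname{Tr}\rho R_\theta^2=1-o(\|\theta-\theta_0\|^2)$. Then the i.i.d. model is q-LAN [3, Theorem 7.6] and $\mathcal D$-extendible with the data (2.1) [4, Remark 2.3 and Appendix C]. Lemma D.1 constructs such an $R_\theta$ for every $C^1$ model of constant rank.

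## 3 Hypothesis testing in a Gaussian model with constrained mean

### 3.1 The reduced experiment

We test $c^Th$, for a fixed $c\ne0$, in the model $\{\phi_{Fh}:h\in\mathbb R^d\}$. The mean is confined to the tangent space $\mathcal T=F\mathbb R^d$. Define
$$
\sigma^2=c^TG^{-1}c,\qquad e=\sigma^{-1}FG^{-1}c,\qquad \mathcal N=F(\ker c^T),\qquad \mathcal K=\mathcal N^\perp .
$$
Here $\sigma^2$ is the SLD variance, $e$ is the unit efficient direction, and $\mathcal N$ is the nuisance space. Since $\langle e,Fh\rangle=c^Th/\sigma$, we have $\mathcal T=\mathbb Re\oplus\mathcal N$ and $\mathcal K=\mathbb Re\oplus\mathcal T^\perp$.

Let $A$ be the compression of $\mathcal D$ to $\mathcal K$. Let
$$\nu=\sum_jw_j\delta_{\lambda_j},\qquad w_j>0,\quad 0\le\lambda_j\le1,$$
be the spectral measure of $(-A^2)^{1/2}$ at $e$. Because $\mathcal De\perp e$,
$$\gamma^2:=\int\lambda^2\,d\nu=\|Ae\|^2=\operatorname{dist}(\mathcal De,\mathcal T)^2. \tag{3.1}$$

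The *reduced experiment* $\{\omega_y:y\in\mathbb R\}$ consists of independent Gaussian modes $(Q_j,P_j)$ with $[Q_j,P_j]=2i\lambda_j$, identity covariance and means $(\sqrt{w_j}\,y,0)$. We omit $P_j$ when $\lambda_j=0$. Define
$$
B_\nu(\alpha,t)=\max\Big\{\inf_{y\in\mathsf H_1(t)}\omega_y(T):\ 0\le T\le I,\ \sup_{y\in\mathsf H_0}\omega_y(T)\le\alpha\Big\}. \tag{3.2}
$$
The maximum exists by ultraweak compactness. By Lemma 2.1, $B_\nu$ is nondecreasing and $1$-Lipschitz in $t$.

**Theorem 3.1.** *Let $s>0$. Among effects satisfying $\phi_{Fh}(T)\le\alpha$ whenever $c^Th\in\mathsf H_0$, the largest value of*
$$\inf_{c^Th\in\mathsf H_1(s)}\phi_{Fh}(T)$$
*is $B_\nu(\alpha,s/\sigma)$. It is attained by a test whose power depends only on $c^Th$.*

### 3.2 Optimality of the scalar test

The observable $Y=\sum_j\sqrt{w_j}Q_j$ corresponds to $X(e)$ and has law $N(y,1)$. The scalar tests $\mathbf 1\{Y>z_\alpha\}$ and $\mathbf 1\{|Y|>z_{\alpha/2}\}$ have powers
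$$
b^+(\alpha,y)=\Phi(y-z_\alpha),\qquad b^\pm(\alpha,y)=\Phi(y-z_{\alpha/2})+\Phi(-y-z_{\alpha/2}).
$$

**Theorem 3.2.** *For every $\alpha\in(0,1)$ and $t>0$, in both problems, the following hold.*

1. *If $\mathcal De\in\mathcal T$, equivalently $\nu=\delta_0$, then $B_\nu(\alpha,t)=b(\alpha,t)$.*
2. *Otherwise $b(\alpha,t)<B_\nu(\alpha,t)\le B_{\delta_1}(\alpha,t)$. In the two-sided problem, $b(\alpha,t)$ is exceeded even by an unbiased test.*

### 3.3 Small significance levels

For $\alpha<\beta<1$, put
$$
t_\nu(\alpha,\beta)=\inf\{t>0:B_\nu(\alpha,t)\ge\beta\},\qquad
\operatorname{eff}_\nu(\alpha,\beta)=\frac{t_{\delta_0}(\alpha,\beta)^2}{t_\nu(\alpha,\beta)^2}.
$$
In an i.i.d. model, $\operatorname{eff}_\nu$ is the Pitman ratio of the sample size needed by the SLD test to that needed by a maximin test.

**Theorem 3.3.** *Fix $\beta\in(0,1)$ and let $\alpha\to0$.*

*(a) For the one-sided problem with $\nu=\delta_1$,*
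$$\sup_{t>0}\Big|B^+_{\delta_1}(\alpha,t)-\Phi\Big(t-\frac2\pi z_\alpha\Big)\Big|\longrightarrow0 .$$
*Consequently $\operatorname{eff}^+_{\delta_1}\to\pi^2/4$, and $\limsup\operatorname{eff}^+_\nu\le\pi^2/4$ for every $\nu$.*

*(b) For the two-sided problem and every $\nu$,*
$$\operatorname{eff}^\pm_\nu\longrightarrow\kappa(\nu):=\int\frac{\operatorname{artanh}\lambda}{\lambda}\,d\nu(\lambda)\in[1,\infty].$$
*The integrand is $1$ at $\lambda=0$ and $\infty$ at $\lambda=1$.*

The test in (a) is explicit: it applies a unitary function of the momentum and then measures position. Both directions of the proof use the minimum-phase factorization from Wiener's prediction theory [15]. Part (b) is a Gaussian form of the quantum Stein lemma [8, 12], and $\kappa(\nu)$ is the Kubo–Mori information of the reduced experiment; compare [6].

## 4 Efficient testing in q-LAN models

Let $\psi:\Theta\to\mathbb R$ be differentiable at $\theta_0$, with $\psi(\theta_0)=0$ and gradient $c\ne0$. The null hypothesis is $\psi(\theta)\in\mathsf H_0$. We use the power criterion of [9]:
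$$
\mathcal P_s=\inf_{D}\ \limsup_{n\to\infty}\ \inf\Big\{\beta_n(h):h\in D,\ \sqrt n\,\psi(\theta_0+h/\sqrt n)\in\mathsf H_1(s)\Big\}.
$$
Here $D$ ranges over nonempty finite subsets of $\mathbb R^d$, and $\inf\varnothing=+\infty$.

A sequence of tests has *local level* $\alpha$ if $\limsup_n\beta_n(h)\le\alpha$ for every $h$ with $c^Th<0$ in the one-sided problem, or with $c^Th=0$ in the two-sided problem. Every sequence admitted in Theorems 4.1–4.3 of [9] has this property, as their proofs show.

**Theorem 4.1.** *Suppose that the model is q-LAN and $\mathcal D$-extendible at $\theta_0$. For every $s>0$, in both problems,*
$$\max\{\mathcal P_s:\ (T_n)\text{ has local level }\alpha\}=B_\nu(\alpha,s/\sigma).$$
*The scalar SLD test, based on $\sigma^{-1}c^TG^{-1}\Delta^{(n)}$, has $\mathcal P_s=b(\alpha,s/\sigma)$. It is therefore locally maximin if and only if $\mathcal De\in\mathcal T$.*

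Under asymptotic $\mathcal D$-invariance we have $\mathcal T=E$. The theorem then gives the bounds of [9], with unbiasedness removed from the two-sided case.

## 5 Adaptive tests of exact level

Let $\{\rho_\theta:\theta\in\Theta\}$ be any family of states on $\mathbb C^r$, and let $\psi$ be any real function on the open set $\Theta\subset\mathbb R^d$. Fix $\alpha$ and $s$, and put
$$\Theta_0=\{\psi\in\mathsf H_0\},\qquad \Theta_{1,n}=\{\sqrt n\,\psi\in\mathsf H_1(s)\}.$$

Fix an informationally complete measurement with finitely many outcomes. Linear inversion of its frequencies on $m$ copies gives a Hermitian matrix $\hat\rho$ satisfying
$$\mathbb E_\varrho\|\hat\rho-\varrho\|_2^2\le C_0/m\quad\text{for every state }\varrho. \tag{5.1}$$
Set $m_n=\lceil\sqrt n\rceil$ and $\varepsilon_n=C_0m_n^{-1/2}$. The test $T_n^\star$ has two stages.

1. Use $m_n$ copies to form $\hat C=\{\theta\in\Theta:\|\rho_\theta-\hat\rho\|_2\le m_n^{-1/4}\}$.
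2. On the remaining copies, apply an effect that maximizes the minimum power over $\hat C\cap\Theta_{1,n}$, subject to level $\alpha-\varepsilon_n$ on $\hat C\cap\Theta_0$.

A maximizer exists by compactness, and there are only finitely many pilot outcomes. If $\varepsilon_n\ge\alpha$ or $m_n=n$, the test never rejects. Spending part of the level on a confidence set is the device of Berger and Boos [2]. Preliminary localization is standard in quantum estimation [5] and is also used in [9].

Call $\theta_0$ a *regular boundary point* if:

- $\rho_\theta$ and $\psi$ are $C^1$ near $\theta_0$, and the rank of $\rho_\theta$ is constant there;
- $\psi(\theta_0)=0$, $c\ne0$ and $G\succ0$;
- $\rho_{\theta_k}\to\rho_{\theta_0}$ implies $\theta_k\to\theta_0$.

**Theorem 5.1.** *For every $n$,*
$$\sup_{\theta\in\Theta_0}\operatorname{Tr}\rho_\theta^{\otimes n}T_n^\star\le\alpha .$$
*Let $\theta_0$ be any regular boundary point, with associated $\sigma$ and $\nu$. Every sequence of tests of exact level $\alpha$ satisfies $\mathcal P_s\le B_\nu(\alpha,s/\sigma)$, with equality for $T_n^\star$. Moreover, if $r_n\to0$ and $\sqrt n\,r_n\to\infty$, then*
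$$
\lim_{n\to\infty}\ \inf_{\theta\in\Theta_{1,n},\ \|\theta-\theta_0\|\le r_n}\operatorname{Tr}\rho_\theta^{\otimes n}T_n^\star=B_\nu(\alpha,s/\sigma). \tag{5.2}
$$

Thus the upper bound and its attainment hold in the same class of tests.

## 6 Applications

Let $Y_0=\sum_j(G^{-1}c)_jL_j$ be the efficient influence observable.

**Corollary 6.1.** *At a regular boundary point, the scalar SLD test is locally maximin if and only if*
$$i[\rho,Y_0]\in\operatorname{span}_{\mathbb R}\{\partial_1\rho,\dots,\partial_d\rho\}. \tag{6.1}$$
*For $d=1$, this means $[\rho,\dot\rho]=0$. The condition holds for every $c\ne0$ if and only if $\mathcal T$ is $\mathcal D$-invariant.*

*Proof.* The map $H\mapsto\frac12(\rho H+H\rho)$ is injective on $E$. It sends $L_j$ to $\partial_j\rho$ and $\mathcal DY_0$ to $\frac i2[\rho,Y_0]$. Hence (6.1) is equivalent to $\mathcal De\in\mathcal T$.

If $d=1$, then $\mathcal De\perp e$ reduces the condition to $[\rho,L_1]=0$. Comparing entries in an eigenbasis of $\rho$ shows that this is equivalent to $[\rho,\dot\rho]=0$. Finally, $e$ ranges over the unit sphere of $\mathcal T$ as $c$ varies. ∎

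**Example 6.2 (Spectral functionals).** Consider the setting of [9, Section 6]. By Corollary 6.3 there, the optimally weighted weak Schur sampling test has the SLD variance exactly when $[Y_0,\rho]=0$. In that case (6.1) holds, so both tests are locally maximin among all tests. This covers spectral functionals on the model of all real density matrices, at a faithful state with simple spectrum, although that model is not $\mathcal D$-invariant.

**Example 6.3 (A rotating eigenbasis).** Consider [9, Example 6.5], with rotation speed $u$. There are no nuisance parameters. The diagonal part of the SLD has squared norm $16/3$, and the off-diagonal part has squared norm $u^2/5$. The latter couples the eigenvalues $1/2$ and $3/10$. Hence
$$\nu=\frac{80}{80+3u^2}\,\delta_0+\frac{3u^2}{80+3u^2}\,\delta_{1/4}.$$
For $u\ne0$, the SLD test improves on the weak Schur sampling tests considered there, but is itself strictly suboptimal.

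**Example 6.4 (Pure states).** In a one-parameter pure-state model, $-\mathcal D^2=I$ on $E$ and $\mathcal N=0$, so $\nu=\delta_1$. An example is testing $p\le p_0$ from copies of $\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$, where $0<p_0<1$. The SLD test is the binomial test. Taking the local limit first and then $\alpha\to0$, a maximin test needs only the fraction $4/\pi^2\approx0.405$ of its copies. If the relative phase is an unknown nuisance parameter, then $\mathcal T=E$ and the binomial test is maximin.

## 7 Discussion

For a scalar functional, the local maximin power depends on the pair $(\sigma,\nu)$. The SLD variance gives the optimal power only when $\nu=\delta_0$.

Some questions remain. At a fixed level, (3.2) is an exact convex program, for which we have no general closed form. For $\nu\notin\{\delta_0,\delta_1\}$, we have not determined the limit of the one-sided efficiency. The test of Section 5 depends on $s$ and uses a collective measurement, and we make no claim about its computational cost. For models that are not i.i.d., we retain the $\mathcal D$-extendibility required by the representation theorem.

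## Appendix A. Proofs for the Gaussian model

### A.1 Proof of Lemma 2.1

Let $\Omega$ be the cyclic vector in the GNS representation of $\phi_\mu$. The observable $Z=X(e)-\langle\mu,e\rangle$ is standard normal in this state, so
$$\Omega_y=e^{yZ/2-y^2/4}\,\Omega \tag{A.1}$$
depends smoothly on $y$.

Continue the Weyl identity $W(ue)W(\xi)W(ue)=W(\xi+2ue)$ analytically, in expectation, to $u=-iy/2$. This gives $\langle\Omega_y,W(\xi)\Omega_y\rangle=\phi_{\mu+ye}(W(\xi))$. By normality, $\Omega_y$ represents $\phi_{\mu+ye}$.

The first two derivatives of $\Omega_y$ at zero have norms $1/2$ and $\sqrt3/4$. Thus $|\beta'(0)|\le1$ and $|\beta''(0)|\le2$. Since $\mu$ is arbitrary, the bounds hold at every $y$. ∎

### A.2 Proof of Theorem 3.1

*Symmetrization.* For $a\in E$, let $\tau_a$ be the normal automorphism $W(\xi)\mapsto e^{i\langle a,\xi\rangle}W(\xi)$, so that $\phi_\mu\circ\tau_a=\phi_{\mu+a}$. Given $T$, average $\tau_a(T)$ over growing cubes in $\mathcal N$ and take an ultraweak cluster point $\bar T$. This is the Hunt–Stein argument of [9, Theorem D.1]. The effect $\bar T$ is fixed by every $\tau_a$ with $a\in\mathcal N$, and
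$$
\inf_{a\in\mathcal N}\phi_{ye+a}(T)\le\phi_{ye}(\bar T)\le\sup_{a\in\mathcal N}\phi_{ye+a}(T). \tag{A.2}
$$

*The invariant algebra.* Let $\mathcal K'$ be the symplectic complement of $\mathcal K$ in the ambient symplectic space. We use the commutation theorem for Weyl algebras [1], which states that $\mathcal M(\mathcal K')'=\mathcal M(\mathcal K)$.

For $v\in\mathcal K'$, conjugation by $W(v)$ multiplies $W(\xi)$, $\xi\in E$, by a character that is trivial on $\mathcal K$. On $\mathcal M(E)$ it therefore equals $\tau_a$ for some $a\in\mathcal K^\perp=\mathcal N$. Hence $\bar T$ commutes with every such $W(v)$, and $\bar T\in\mathcal M(\mathcal K)$.

*Removing uninformative modes.* Write $e=\sum_j\sqrt{w_j}e_j$, where $e_j\in\mathcal K$ is a unit vector with $-A^2e_j=\lambda_j^2e_j$ and the $\lambda_j$ are distinct. For $\lambda_j>0$, put $f_j=-Ae_j/\lambda_j$. The vectors $e_j,f_j$ are orthonormal, and $Q_j=X(e_j)$, $P_j=X(f_j)$ satisfy the relations of the reduced experiment.

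Their span $\mathcal K_0$ is $A$-invariant, and so is $\mathcal K_1=\mathcal K\ominus\mathcal K_0$. These two spaces are orthogonal for both the covariance and the commutation form. Consequently
$$\mathcal M(\mathcal K)=\mathcal M(\mathcal K_0)\,\bar\otimes\,\mathcal M(\mathcal K_1),\qquad \phi_{ye}=\omega_y\otimes\phi_0 .$$
Taking the partial expectation of $\bar T$ in the second factor gives a test in the reduced experiment with power $\phi_{ye}(\bar T)$. With (A.2), this proves the upper bound.

Conversely, $\mathcal K_0\perp\mathcal N$, so every effect $T\in\mathcal M(\mathcal K_0)$ satisfies $\phi_{Fh}(T)=\omega_{c^Th/\sigma}(T)$. An optimizer of (3.2) therefore attains the bound. ∎

### A.3 Proof of Theorem 3.2

By (3.1), $\mathcal De\in\mathcal T$ is equivalent to $\nu=\delta_0$. The reduced experiment is then $N(y,1)$. Apply the Neyman–Pearson lemma to $N(0,1)$ against $N(t,1)$, or against $\frac12N(t,1)+\frac12N(-t,1)$. This gives $B_\nu\le b$, and the scalar tests attain equality.

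For any $\nu$, the vectors (A.1) representing $\omega_y$ have inner products $e^{-(y-y')^2/8}$. So do the wave functions
$$g_y(x)=(2\pi)^{-1/4}e^{-(x-y)^2/4},$$
which form the experiment with $\nu=\delta_1$. Compressing a test by the isometry $g_y\mapsto\Omega_y$ shows that $B_\nu\le B_{\delta_1}$.

Now suppose that $\gamma>0$. We first improve the scalar test at the endpoints, and then extend the improvement to the composite hypotheses.

*Step 1: the endpoints.* Restrict to the mode generated by $Y$ and $P=\gamma^{-1}\sum_j\sqrt{w_j}\lambda_jP_j$. It has $[Y,P]=2i\gamma$, identity covariance and means $(y,0)$. In the representation where $Y$ is multiplication by $x$, its density operator has kernel
$$
\rho_y(x,x')=\frac1{\sqrt{2\pi}}\exp\Big\{-\frac12\Big(\frac{x+x'}2-y\Big)^2-\frac{(x-x')^2}{8\gamma^2}\Big\}.
$$
Put $\varrho=\rho_t$ in the one-sided problem and $\varrho=\frac12(\rho_t+\rho_{-t})$ in the two-sided problem. Let $T_0=\mathbf 1_J(Y)$ be the scalar test.

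Suppose that $T_0$ maximizes $\operatorname{Tr}\varrho T$ subject to $\operatorname{Tr}\rho_0T=\alpha$. The optimal value is concave in the level, and $\alpha$ is interior. Hence, for some real $k$, $T_0$ maximizes $\operatorname{Tr}(\varrho-k\rho_0)T$ over all effects. Differentiating along unitary conjugations of $T_0$ gives $[T_0,\varrho-k\rho_0]=0$.

The kernel of $\varrho-k\rho_0$ must then vanish on $J\times J^c$. However, $\rho_0(x,x')>0$, and the ratio $\varrho(x,x')/\rho_0(x,x')$ is
$$e^{-t^2/2}e^{t(x+x')/2}\qquad\text{or}\qquad e^{-t^2/2}\cosh\big(t(x+x')/2\big).$$
Neither function is constant on an open set, a contradiction.

There is thus an effect $T_1$ with $\operatorname{Tr}\rho_0T_1=\alpha$ and $\operatorname{Tr}\varrho T_1>b(\alpha,t)$. In the two-sided problem, average it with its reflection. Its power $\beta_1$ is then even. In both problems, $\beta_1(0)=\alpha$ and $\beta_1(t)>b(\alpha,t)$.

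*Step 2: the composite hypotheses.* Write $b(y)=b(\alpha,y)$, and let $\beta_\epsilon=(1-\epsilon)b+\epsilon\beta_1$ be the power of $(1-\epsilon)T_0+\epsilon T_1$. For some $c_1>0$ and all $y\ge t$,
$$b(y)-b(t)\ge c_1\min(y-t,1),\qquad|\beta_1(y)-\beta_1(t)|\le\min(y-t,1),$$
the second inequality by Lemma 2.1. For small $\epsilon>0$ it follows that
$$\inf_{y\in\mathsf H_1(t)}\beta_\epsilon(y)=\beta_\epsilon(t)>b(t).$$

In the one-sided problem, the same comparison at zero gives $\beta_\epsilon(y)\le\alpha$ for all $y\le0$. In the two-sided problem, $\beta_\epsilon(0)=\alpha$ gives the level. Moreover, for some $c_2>0$,
$$b(y)-\alpha\ge c_2\min(y^2,1),\qquad|\beta_1(y)-\alpha|\le\min(y^2,1),$$
where the second inequality uses evenness and Lemma 2.1. Hence the test is unbiased for small $\epsilon$. ∎

## Appendix B. Proofs for small significance levels

Put $L=\log(1/\alpha)$, so that $z_\alpha=\sqrt{2L}+o(1)$.

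### B.1 Proof of Theorem 3.3(a)

After reflection, the null states are $g_y$ with $y\ge0$, and the alternatives are $g_y$ with $y\le-t$. Write $g=g_0$ and
$$\hat v(p)=(2\pi)^{-1/2}\int e^{ipx}v(x)\,dx .$$
Then $\hat g_y(p)=c_0e^{ipy-p^2}$, with $c_0=(2/\pi)^{1/4}$. By the Paley–Wiener theorem, $v\in L^2$ is supported in $[0,\infty)$ exactly when $\hat v$ lies in the Hardy space $H^2$ of the upper half-plane.

*The filter.* For $a\ge1$, let $\ell(p)=(a^2-p^2)_+$. Its Hilbert transform is
$$
\chi(p)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\ell(q)}{p-q}\,dq=\frac1\pi\Big\{2ap+(a^2-p^2)\log\Big|\frac{a+p}{a-p}\Big|\Big\}.
$$
The function $f=\ell+i\chi$ belongs to $H^2\cap H^\infty$. Therefore $e^{-f}\in H^\infty$ and $e^f-1\in H^2$. The Hilbert transform is an $L^2$ isometry commuting with differentiation, so
$$\|\chi\|_2\le Ca^{5/2},\qquad\|f'\|_2\le Ca^{3/2}. \tag{B.1}$$

Let $\mathsf U$ be the unitary Fourier multiplier $e^{i\chi}$, and put $m=4a/\pi$. For fixed $p$, we have $\chi(p)-mp\to0$ as $a\to\infty$. Dominated convergence gives
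$$\sup_y\|\mathsf Ug_y-g_{y+m}\|_2=\|\mathsf Ug-g_m\|_2\longrightarrow0. \tag{B.2}$$

*Lower bound.* Take $T=\mathsf U^*\mathbf 1_{(-\infty,0)}\mathsf U$. Since $\mathsf U$ commutes with translations, the power is $\int_{-\infty}^{-y}|\mathsf Ug|^2$, which is nonincreasing in $y$. It suffices to examine $y=0$ and $y=-t$.

Because $e^f-1\in H^2$,
$$
\|\mathbf 1_{(-\infty,0)}\mathsf Ug\|_2\le c_0\big\|e^{i\chi-p^2}-e^{-a^2}(e^f-1)\big\|_2 .
$$
The function inside the last norm equals $e^{-a^2}$ on $[-a,a]$. Elsewhere its modulus is at most $e^{-p^2}+e^{-a^2}|\chi|$. By (B.1), the level of $T$ is at most $Ca^5e^{-2a^2}$.

Choose $a=\sqrt{L/2}+L^{-1/4}$. The level is then at most $\alpha$ for small $\alpha$, and $m=\frac2\pi z_\alpha+o(1)$. By (B.2), the power at $-t$ is $\Phi(t-m)+o(1)$, uniformly in $t$.

*Upper bound.* We approximate the alternative vector by a superposition of null vectors. Take $a=\sqrt{L/2}-L^{-1/4}$, so that again $m=\frac2\pi z_\alpha+o(1)$. Fix $u\in\mathbb R$ and put $t=m+u$.

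Let $k=\mathbf 1_{(0,\infty)}g_{-u}$. This function does not depend on $a$, and $\hat k\in H^2\cap L^\infty$, $\hat k'\in L^2$. Define $v$ by
$$\sqrt{2\pi}\,c_0\,\hat v=e^{a^2-f}\,\hat k .$$
Then $v$ is supported in $[0,\infty)$. Since $|e^{-f}|\le1$, Cauchy–Schwarz and (B.1) give
$$\|v\|_1\le C(\|\hat v\|_2+\|\hat v'\|_2)\le C_u\,a^{3/2}e^{a^2}.$$
With our choice of $a$, this implies $\sqrt\alpha\,\|v\|_1\to0$.

Put $w=\int_0^\infty v(y)g_y\,dy$. Then
$$\widehat{\mathsf Uw}=e^{-(p^2-a^2)_+}\hat k\longrightarrow\hat k\quad\text{in }L^2 .$$
Together with (B.2), this yields
$$\|g_{-t}-w\|_2\longrightarrow\|g_{-u}-k\|_2=\Phi(u)^{1/2}.$$

Every level-$\alpha$ test satisfies $\|T^{1/2}g_y\|_2\le\sqrt\alpha$ for $y\ge0$. Hence
$$
\|T^{1/2}g_{-t}\|_2\le\|g_{-t}-w\|_2+\sqrt\alpha\,\|v\|_1=\Phi(u)^{1/2}+o(1),
$$
uniformly over such tests.

Combining the bounds and using the Lipschitz property in $t$, we obtain $B^+_{\delta_1}(\alpha,\frac2\pi z_\alpha+u)\to\Phi(u)$ for each $u$. Monotonicity makes the convergence uniform. It follows that
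$$t_{\delta_1}(\alpha,\beta)=\tfrac2\pi z_\alpha+\Phi^{-1}(\beta)+o(1),\qquad t_{\delta_0}(\alpha,\beta)=z_\alpha+\Phi^{-1}(\beta).$$
This gives the limit $\pi^2/4$. The bound for general $\nu$ follows from $B_\nu\le B_{\delta_1}$. ∎

### B.2 Proof of Theorem 3.3(b)

We have $t_{\delta_0}^2\sim2L$. If $w=\nu(\{1\})>0$, apply $I-|g\rangle\langle g|$ to the pure mode. This test has level zero and power $1-e^{-wy^2/4}$. Thus $t_\nu$ stays bounded and the efficiency diverges.

Otherwise, put
$$K=\frac12\sum_j\frac{\operatorname{artanh}\lambda_j}{\lambda_j}(Q_j^2+P_j^2)\ge0,$$
omitting $P_j$ for a classical mode. Let $\operatorname{tr}$ be the operator trace, combined with Lebesgue measure in the classical coordinate if there is one.

The state $\omega_0$ is a product of thermal states and possibly a normal law. Its density is $Ce^{-K}$. The density of $\omega_y$ is a translate of this, so it is bounded by the same $C$. Also $\omega_0(e^{qK})<\infty$ for every $q<1$. Under $\omega_y$, the observable $K$ has mean $\kappa y^2/2+O(1)$ and variance $O(1+y^2)$, where $\kappa=\kappa(\nu)$.

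Fix $0<\epsilon<1/2$. By Markov's inequality, $\mathbf 1\{K>(1+\epsilon)L\}$ has level at most $\alpha$ for small $\alpha$. By Chebyshev's inequality, its power tends to one uniformly on $\kappa y^2/2\ge(1+2\epsilon)L$.

Conversely, let $\omega_0(T)\le\alpha$ and put $\Lambda=\mathbf 1\{K\le(1-\epsilon)L\}$. Then
$$\omega_y(\Lambda T\Lambda)\le C\operatorname{tr}(\Lambda T\Lambda)\le e^{(1-\epsilon)L}\omega_0(T)\le\alpha^\epsilon .$$
At $\kappa y^2/2=(1-2\epsilon)L$, Chebyshev's inequality gives $\omega_y(I-\Lambda)\to0$. Therefore
$$\omega_y(T)^{1/2}\le\omega_y(\Lambda T\Lambda)^{1/2}+\omega_y(I-\Lambda)^{1/2}\longrightarrow0 .$$
Letting $\epsilon\downarrow0$ proves $t_\nu^2\sim2L/\kappa$. ∎

## Appendix C. Proofs for q-LAN models

**Lemma C.1.** *Let $T\in\mathcal M(E)$ be an effect, and let $M,\epsilon>0$. There is an effect $Z=\sum_la_lW(\xi_l)$, with a finite sum, such that*
$$|\phi_\mu(Z)-\phi_\mu(T)|\le\epsilon\qquad(\|\mu\|\le M).$$
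*For any lists of observables $X^{(n)}$, there are effects $T_n$, determined by $Z$ and $X^{(n)}$, with the following property. If the ordered characteristic functions of $X^{(n)}$ under states $\varrho_n$ converge to those of $\phi_\mu$, then $\operatorname{Tr}\varrho_nT_n\to\phi_\mu(Z)$.*

*Proof.* Finite combinations of Weyl operators form a strongly dense unital $*$-subalgebra of $\mathcal M(E)$. By Kaplansky's density theorem [13, Chapter II], its self-adjoint contractions are strongly dense among those of $\mathcal M(E)$. Apply this to $2T-I$. We obtain an effect $Z$ that approximates $T$ in any prescribed finite set of normal states. A finite net and Lemma 2.1 give uniformity on $\|\mu\|\le M$.

Let $Z_n$ be the self-adjoint part of $\sum_la_l\exp(i\xi_l^TX^{(n)})$. Put $T_n=\zeta(Z_n)$, where $\zeta(x)=\min(x_+,1)$. The $Z_n$ are uniformly bounded, and their moments converge to those of $Z$ by hypothesis. Uniform polynomial approximation of $\zeta$ gives
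$$\operatorname{Tr}\varrho_nT_n\to\phi_\mu(\zeta(Z))=\phi_\mu(Z).\qquad∎$$

### Proof of Theorem 4.1

*Upper bound.* We use the diagonal argument of [9]. Choose $h_1,h_2,\dots$ dense in the open set $\{h:c^Th\in\operatorname{int}\mathsf H_1(s)\}$. By differentiability, each $h_j$ eventually satisfies the alternative condition in $\mathcal P_s$. There are therefore $n_k\uparrow\infty$ with
$$\min_{j\le k}\beta_{n_k}(h_j)\ge\mathcal P_s-1/k .$$
By (F2), a further subsequence has limiting power $\phi_{Fh}(T)$, which is continuous in $h$ by Lemma 2.1. This power is at least $\mathcal P_s$ when $c^Th\in\mathsf H_1(s)$, and at most $\alpha$ when $c^Th\in\mathsf H_0$. Theorem 3.1 gives $\mathcal P_s\le B_\nu(\alpha,s/\sigma)$.

*Attainment.* Let $T_*$ be the optimal effect in Theorem 3.1. Apply Lemma C.1 with $M=k$ and $\epsilon=1/k$, and use (F1). Letting $k=k_n\to\infty$ slowly enough gives tests with
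$$\beta_n(h)\to\phi_{Fh}(T_*)\qquad(h\in\mathbb Q^d).$$
By (F2), every subsequence has a further subsequence whose power converges on all of $\mathbb R^d$ to a continuous function. That function must be $\phi_{Fh}(T_*)$. Hence the convergence holds for every $h$, and the tests have local level $\alpha$.

In a finite set $D$, every point with $c^Th\notin\mathsf H_1(s)$ is eventually excluded from the infimum defining $\mathcal P_s$. Thus $\mathcal P_s\ge B_\nu(\alpha,s/\sigma)$.

Finally, (F1) shows that the SLD test has limiting power $b(\alpha,c^Th/\sigma)$. The preceding argument gives $\mathcal P_s\ge b(\alpha,s/\sigma)$ for this test. Singleton sets with $c^Th\downarrow s$ give the reverse inequality. Theorem 3.2 completes the proof. ∎

## Appendix D. Proofs for the adaptive tests

**Lemma D.1.** *If $\rho_\theta$ is $C^1$ and has constant rank near $\theta_0$, there is locally a $C^1$ family $R_\theta\succ0$ with $\rho_\theta=R_\theta\rho R_\theta$. Moreover, for $\theta,\theta'$ near $\theta_0$,*
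$$\|\rho_\theta^{\otimes n}-\rho_{\theta'}^{\otimes n}\|_1\le C\sqrt n\,\|\theta-\theta'\|. \tag{D.1}$$

*Proof.* Write $\rho=\operatorname{diag}(\rho_\circ,0)$ with $\rho_\circ\succ0$. By constancy of the rank,
$$\rho_\theta=\begin{pmatrix}p&q\\q^*&q^*p^{-1}q\end{pmatrix},\qquad p\succ0 .$$
Put $u=\rho_\circ^{-1/2}(\rho_\circ^{1/2}p\,\rho_\circ^{1/2})^{1/2}\rho_\circ^{-1/2}$ and $v=(u\rho_\circ)^{-1}q$. Then
$$R_\theta=\begin{pmatrix}u&v\\v^*&I\end{pmatrix}$$
is $C^1$, equals $I$ at $\theta_0$, and satisfies $R_\theta\rho R_\theta=\rho_\theta$.

The Hilbert–Schmidt unit vectors $\xi_\theta=R_\theta\sqrt\rho$ purify $\rho_\theta$. The left side of (D.1) is therefore at most
$$2\big(1-|\langle\xi_\theta,\xi_{\theta'}\rangle|^{2n}\big)^{1/2}\le2\sqrt n\,\|\xi_\theta-\xi_{\theta'}\|_2,$$
and $\xi_\theta$ is locally Lipschitz. ∎

### Proof of Theorem 5.1

*Level.* By (5.1) and Markov's inequality, $\mathbb P_\theta(\theta\notin\hat C)\le\varepsilon_n$. For $\theta\in\Theta_0$, the rejection probability is thus at most $\varepsilon_n+(\alpha-\varepsilon_n)=\alpha$.

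*Upper bound.* Exact level implies local level. In the one-sided problem this follows from differentiability. In the two-sided problem, let $c^Th=0$. The implicit function theorem gives $h_n\to h$ with $\psi(\theta_0+h_n/\sqrt n)=0$, and (D.1) transfers the level bound from $h_n$ to $h$. Theorem 4.1 now gives $\mathcal P_s\le B_\nu(\alpha,s/\sigma)$.

Since $\sqrt n\,r_n\to\infty$, the upper limit of the infimum in (5.2) is at most $\mathcal P_s$. It remains to bound its lower limit from below.

For $C\subset\Theta$, let $v_n(C;N,\alpha')$ be the maximin power on $N$ copies against $C\cap\Theta_{1,n}$, at level $\alpha'$ on $C\cap\Theta_0$. Set it equal to one if $C\cap\Theta_{1,n}$ is empty. This value decreases as $C$ grows. Multiplying a test by a constant shows that
$$v_n(C;N,\alpha')\ge\min(1,\alpha'/\alpha'')\,v_n(C;N,\alpha''). \tag{D.2}$$
Write $U(\eta,r)$ for the closed ball with centre $\eta$ and radius $r$.

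*Step 1: balls of radius $M/\sqrt n$.* Let $\eta_n\to\theta_0$ and $N_n/n\to q\in(0,1]$. We claim that, for each fixed $M$,
$$\liminf_n v_n\big(U(\eta_n,M/\sqrt n);N_n,\alpha\big)\ge B_\nu(\alpha,\sqrt q\,s/\sigma). \tag{D.3}$$
If the ball misses $\Theta_0$ or $\Theta_{1,n}$, the value is one. For the remaining large $n$, continuity of $\psi$ gives a point $\theta_n$ of the ball with $\psi(\theta_n)=0$. The ball is then contained in $U(\theta_n,2M/\sqrt n)$.

Choose Hermitian representatives $H_j$ of a basis of $E$, and put
$$X_j^{(n)}=N_n^{-1/2}\sum_{k=1}^{N_n}\big(H_j-(\operatorname{Tr}\rho_{\theta_n}H_j)I\big)^{[k]},$$
where $[k]$ denotes action on the $k$th copy. Let $h_n\to h$ and $\varrho_n=\rho_{\theta_n+h_n/\sqrt n}$. For fixed real linear combinations $S_l$ of the centred matrices, Taylor expansion gives
$$
\begin{aligned}
\operatorname{Tr}\varrho_n\prod_le^{iS_l/\sqrt{N_n}}
={}&1+\frac i{\sqrt{N_n}}\sum_l\operatorname{Tr}\varrho_nS_l\\
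&-\frac1{N_n}\Big(\frac12\sum_l\operatorname{Tr}\varrho_nS_l^2+\sum_{l<l'}\operatorname{Tr}\varrho_nS_lS_{l'}\Big)+O(N_n^{-3/2}).
\end{aligned}
$$
By the $C^1$ assumption, $\sqrt{N_n}\operatorname{Tr}\varrho_nS_l\to\sqrt q\,\langle\xi_l,Fh\rangle$, where $\xi_l\in E$ is the limit of $S_l$. The second moments converge to their values under $\rho$. Raising the expansion to the power $N_n$ shows that the ordered characteristic functions of $X^{(n)}$ converge to those of $\phi_{\sqrt qFh}$. Also $\sqrt n\,\psi(\theta_n+h_n/\sqrt n)\to c^Th$.

Apply Lemma C.1, with accuracy $\epsilon$ on $\{\sqrt qFh:\|h\|\le2M\}$, to the optimal Gaussian test for separation $\sqrt q\,s$. The limits above hold along every convergent sequence $h_n$. By compactness, the resulting tests have level at most $\alpha+\epsilon+o(1)$ on the ball, and minimum power at least $B_\nu(\alpha,\sqrt q\,s/\sigma)-\epsilon-o(1)$. Applying (D.2) and letting $\epsilon\downarrow0$ proves (D.3).

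*Step 2: arbitrary shrinking balls.* Let $r_n'\to0$, $N_n/n\to1$ and $\alpha_n\to\alpha$. We claim that
$$\liminf_n v_n\big(U(\theta_0,r_n');N_n,\alpha_n\big)\ge B_\nu(\alpha,s/\sigma). \tag{D.4}$$
Since $G\succ0$, the derivative of $\rho_\theta$ at $\theta_0$ is injective. Hence $\|\rho_\theta-\rho_{\theta'}\|_2\ge c_1\|\theta-\theta'\|$ near $\theta_0$, for some $c_1>0$.

Fix $\epsilon\in(0,1)$. Use $\lceil\epsilon n\rceil$ copies to obtain $\hat\rho$, and let $\tilde\theta$ minimize $\|\rho_\eta-\hat\rho\|_2$ over $\eta\in U(\theta_0,r_n')$. For $\theta$ in this ball,
$$\|\tilde\theta-\theta\|\le2c_1^{-1}\|\hat\rho-\rho_\theta\|_2 .$$
By (5.1), there is $M=M(\epsilon)$ such that $\mathbb P_\theta(\|\tilde\theta-\theta\|>M/\sqrt n)\le\epsilon$ uniformly on the ball.

On the remaining copies, use the maximin level-$\alpha$ test for $U(\tilde\theta,M/\sqrt n)$. The combined test has level at most $\alpha+\epsilon$ on $U(\theta_0,r_n')$. Since (D.3) holds for every sequence of centres tending to $\theta_0$, its minimum power is at least
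$$(1-\epsilon)B_\nu(\alpha,\sqrt{1-\epsilon}\,s/\sigma)-o(1).$$
Apply (D.2), let $\epsilon\downarrow0$, and use continuity of $B_\nu$ in $t$. This proves (D.4).

*Step 3: the adaptive test.* Suppose that $\|\theta-\theta_0\|\le r_n$ and $\theta\in\hat C$. Every $\theta'\in\hat C$ then satisfies
$$\|\rho_{\theta'}-\rho_{\theta_0}\|_2\le2m_n^{-1/4}+O(r_n).$$
By the last condition in the definition of a regular boundary point, $\hat C\subset U(\theta_0,r_n')$ for a deterministic sequence $r_n'\to0$. Thus, uniformly over $\theta\in\Theta_{1,n}\cap U(\theta_0,r_n)$,
$$
\operatorname{Tr}\rho_\theta^{\otimes n}T_n^\star\ge(1-\varepsilon_n)\,v_n\big(U(\theta_0,r_n');\,n-m_n,\,\alpha-\varepsilon_n\big).
$$
By (D.4), the lower limit of the right side is at least $B_\nu(\alpha,s/\sigma)$. Together with the upper bound, this proves (5.2) and the equality $\mathcal P_s=B_\nu(\alpha,s/\sigma)$. ∎
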